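\documentclass[a4paper,12pt,reqno,oneside]{amsart}

\usepackage{typearea}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\x{\times}
\def\but{\setminus}
\def\phi{\varphi}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\DeclareMathOperator{\lk}{lk}

\begin{document}
\title{Embedding a join by a mirror symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a direct proof of S.~Parsa's theorem: for every $n\ge2$, some compact $n$-polyhedron $P$ admits
no embedding in $\R^{2n}$, although $P*P$ admits one in $\R^{4n+2}$.
The embedding is given by a formula outside four balls, and a mirror symmetry shows that it extends over
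them. Neither the van Kampen obstruction class nor the Whitney trick is needed.

We also include a short proof of the Melikhov--Shchepin stability theorems for joins and products.
\end{abstract}
\maketitle

\section{Introduction}

Van Kampen \cite{vK} and Flores found $n$-complexes that cannot be embedded in $\R^{2n}$, and Gr\"unbaum
\cite{Gr} showed that joins of their examples again fail to embed in the double dimension.
The same holds for any join of complexes whose van Kampen obstructions are nonzero mod~$2$
(see \cite{BKK}, \cite{Pa}).
In general, however, non-embeddability can be lost in a join.
Parsa discovered this by computing Smith classes for an example of Melikhov \cite[Example 3.6]{M1}.

\begin{mainthm}[Parsa \cite{Pa}]\label{A}
Let $n\ge2$. Then there is a compact $n$-polyhedron $P$ which admits no embedding in $\R^{2n}$ and whose
join with itself, $P*P$, admits an embedding in $\R^{4n+2}$.
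\end{mainthm}

The simplest earlier proof that we know of is Melikhov's \cite{M2}.
It represents the van Kampen obstruction of $P*P$ in geometric cohomology, kills it by a chain of
cobordisms of co-oriented points, and then appeals to the Shapiro--Wu theorem, which rests on the Whitney
trick. A.~Skopenkov \cite{Sk} asked for a further simplification.

The purpose of this note is to construct the embedding directly.
We write down a map $P*P\to\R^{4n+2}$ whose only self-intersections are among the graphs of four maps from
a $(2n+1)$-ball to $\R^{2n+1}$.
Such graphs can be separated, keeping their boundaries fixed, as soon as their pairwise linking numbers
vanish. In our case a reflection shows that each of these numbers equals its own negative.

\begin{remark}
Two ingredients are borrowed. The polyhedron $P$ is essentially Melikhov's example, and the formula for the
map of the join comes from \cite[Proposition 4.3]{M2}. What we need about them is proved below.
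The new steps are the symmetric choice of the data entering this formula and the separation of the graphs.
The symmetry can be seen as a geometric counterpart of a cancellation of cochains in \cite{Pa}.
\end{remark}

In the last section, which is independent of Theorem \ref{A}, we shorten the proof of the remaining
theorems of \cite{M2}. They go back to \cite{MS}, and can be combined as follows.

\begin{mainthm}[Melikhov--Shchepin]\label{B}
Suppose that $X$ is a compact $n$-polyhedron, $2m\ge3(n+1)$ and $k>0$.
Then $X$ embeds in $\R^m$ if and only if any one of the following holds:

(a) the iterated cone $C^kX$, or the iterated suspension $\Sigma^kX$, embeds in $\R^{m+k}$;

(b) $X*Y$ embeds in $\R^{m+2k}$, where $Y$ is either the join of $k$ three-point sets or the
$(k-1)$-skeleton of the $2k$-simplex;

(c) (for acyclic $X$) $X\x I^k$ embeds in $\R^{m+k}$, or $X\x(\text{triod})^k$ embeds in $\R^{m+2k}$.
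\end{mainthm}

For (a) and (b) a short proof is already available, due to Parsa and Skopenkov \cite{PS}.

\section{Background and two classical lemmas}\label{background}

Fix $n\ge2$, and let $K$ be the $n$-skeleton of the $(2n+2)$-simplex.
Choose two disjoint $n$-simplexes $A$ and $B$ of $K$, and let $v$ be the remaining vertex.
Put $K_0=K\but\mathring A$.
The simplexes of $K$ disjoint from $A$ form the $n$-sphere $S=\partial(v*B)$.

Van Kampen \cite{vK} proved that for every general position PL map $K\to\R^{2n}$ the number of crossings
between the images of disjoint $n$-simplexes, summed over all unordered pairs, is odd.
The following consequence is well known (see \cite[Lemma 6]{FKT}, \cite[Proposition 4.1]{FK}).

\begin{lemma}\label{odd}
For every embedding $g\colon K_0\to\R^{2n}$ the linking number $\lk\big(g(\partial A),g(S)\big)$ is odd.
\end{lemma}

\begin{proof}
Extend $g$ continuously over $A$ and approximate it by a general position PL map.
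If the approximation is close enough, the linking number does not change, and disjoint simplexes of $K_0$
still have disjoint images.
So the crossings in van Kampen's count are just those between $A$ and $S$, and their number is congruent
mod~$2$ to the linking number.
\end{proof}

The second lemma restates the computation of the first nontrivial homotopy group of a configuration space,
due to Fadell and Neuwirth \cite{FN}.

\begin{lemma}\label{graphs}
Let $Q$ be a $d$-ball, $d\ge3$, and let $V\subset\R^d$ be open and convex.
Let $p_1,\dots,p_k\colon\partial Q\to V$ be maps with pairwise disjoint graphs.
If $p_i-p_j\colon\partial Q\to\R^d\but\{0\}$ has degree zero whenever $i\ne j$, then the $p_i$ extend to
maps $Q\to V$ with pairwise disjoint graphs.
\end{lemma}

\begin{proof}
Let $F_k\subset V^k$ be the space of $k$-tuples of distinct points.
We must show that $p=(p_1,\dots,p_k)\colon\partial Q\to F_k$ is null-homotopic.
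This is clear for $k=1$, so by induction we may assume that $(p_1,\dots,p_{k-1})$ is null-homotopic in
$F_{k-1}$.
The projection $F_k\to F_{k-1}$ is a fiber bundle \cite{FN}.
Hence a homotopy of $p$, which does not affect the degrees, makes $p_1,\dots,p_{k-1}$ constant.
Now $p_k$ maps $\partial Q$ to $V\but\{p_1,\dots,p_{k-1}\}$, which is homotopy equivalent to a wedge of
$(d-1)$-spheres.
The coordinates of its homology class are the degrees of the maps $p_k-p_i$.
They vanish, so $p_k$ is null-homotopic there by the Hurewicz theorem.
\end{proof}

\section{Proof of Theorem \ref{A}}\label{proof}

Let $D_r$ be the closed ball of radius $r$ about the origin in $\R^n=\C\x\R^{n-2}$, and let $D=D_4$. Put
\[q(z,w)=\big(z^2/|z|,\,w\big),\qquad\tau(z,w)=(-z,w),\qquad\xi(z,w)=\operatorname{Re}z,\qquad c=(1,0),\]
where $q(0,w)=(0,w)$.
Then $q$ preserves the norm, has degree $2$ on $\partial D$, and $q^{-1}(c)=\{c,-c\}$.
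The rotation $\tau$ satisfies $q\tau=q$ and $\xi\tau=-\xi$.

\subsection*{The polyhedron}
Identify each of $A$ and $B$ with $D$, and let $A'$ be a third copy of $D$.
Let $P$ be obtained by attaching $A'$ to $K_0$ along $q\colon\partial A'\to\partial A$.
This is a compact $n$-polyhedron.%
\footnote{On $\partial D=S^1*S^{n-3}$ the map $q$ is the join of the double covering and the identity,
so it is simplicial in suitable triangulations of its source and target.
We identify $A$ with $D$ so that the triangulation of the target is compatible with the PL structure of
$\partial A$.}
The cycle $2\,\partial A$ bounds the cell $A'$ in $P\but S$.
So an embedding $g\colon P\to\R^{2n}$ would have $2\lk\big(g(\partial A),g(S)\big)=0$, contrary to
Lemma \ref{odd}. Thus $P$ does not embed in $\R^{2n}$.

\subsection*{A map with two double points}
Every simplex of $K$ other than $A$ and $B$ misses a vertex of $A$ and a vertex of $B$, and so lies in the
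cone $v*\partial A*\partial B$.
Radial projection from $(0,c)$ shows that $\partial(D\x D)$ is the join of the spheres $0\x\partial D$ and
$\partial D\x c$.
So we can glue the cone along its base to $\partial(D\x D)$, with $x\in\partial A$ going to $(0,x)$ and
$x\in\partial B$ going to $(x,c)$.
The union of the cone and $D\x D$ is a sphere $S^{2n}$.

Let $\lambda(x)=\min(1,\,4-|x|)$ for $x\in D$.
Extend the inclusion $K_0\but\mathring B\subset S^{2n}$ to a map $f\colon P\to S^{2n}$ by
\[f(x)=(x,c)\ \text{ for }x\in B,\qquad f(x)=\big(\lambda(x)x,\,q(x)\big)\ \text{ for }x\in A'.\]
Each of the open cells $\mathring B$ and $\mathring A'$ is mapped injectively into the interior of $D\x D$
(for $\mathring A'$, note that $q(x)$ determines $|x|$ and hence $\lambda(x)>0$).
So $f$ has just two double points: it identifies $c\in A'$ with $c\in B$, and $-c\in A'$ with $-c\in B$.
Define a continuous function $\eta\colon P\to\R$ by $\eta=\lambda\xi$ on $A'$ and $\eta=0$ on $K_0$. Then
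\begin{equation}\label{gap}
|\eta(x)-\eta(x')|=1\quad\text{whenever $x\ne x'$ and $f(x)=f(x')$.}
\end{equation}

\subsection*{A map of the join}
We write points of a join as $[x,y,t]$, where $[x,y,0]=x$ and $[x,y,1]=y$.
Since $(S^{2n}*S^{2n})\x\R\cong\R^{4n+2}\but\{0\}$, it suffices to make the following map injective:
\[h\colon P*P\to(S^{2n}*S^{2n})\x\R,\qquad h[x,y,t]=\big([f(x),f(y),t],\ (1-t)\eta(x)+t\eta(y)\big).\]
Suppose that $h$ identifies two distinct points.
They have the same $t$, say $[x,y,t]$ and $[x',y',t]$, and $t\ne0,1$ by \eqref{gap}.
Hence $f(x)=f(x')$, $f(y)=f(y')$ and
\[(1-t)\,|\eta(x)-\eta(x')|=t\,|\eta(y)-\eta(y')|.\]
As $(x,y)\ne(x',y')$, it follows from \eqref{gap} that $x\ne x'$, $y\ne y'$ and $t=\frac12$.
In particular, each of $x,x',y,y'$ is one of the points $\pm c$ in $A'$ or $B$.

\subsection*{Four graphs and a mirror}
The set $f^{-1}(D_2\x\mathring D_3)$ consists of two copies $E_0\subset B$ and $E_1\subset A'$ of $D_2$.
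On $E_i$ we have $f(x)=\big(x,a_i(x)\big)$ and $\eta(x)=i\,\xi(x)$, where $a_0\equiv c$ and $a_1=q$. Let
\[Q=D_2\x D_2\x[\tfrac13,\tfrac23]\qquad\text{and}\qquad V=\mathring D_3\x\mathring D_3\x\R.\]
Thus $Q$ is a $(2n+1)$-ball and $V$ is an open convex subset of $\R^{2n+1}$.
We regard $Q\x V$ as a subset of the target of $h$ via
\[\big((x,y,t),(u,u',r)\big)\mapsto\big([(x,u),(y,u'),t],\,r\big).\]
Then $h^{-1}(Q\x V)$ consists of the four disjoint copies $Q_{ij}=E_i\x E_j\x[\frac13,\frac23]$ of $Q$,
where $i,j\in\{0,1\}$, and $h$ maps $Q_{ij}$ onto the graph of
\[p_{ij}\colon Q\to V,\qquad p_{ij}(x,y,t)=\big(a_i(x),\ a_j(y),\ (1-t)\,i\,\xi(x)+t\,j\,\xi(y)\big).\]
We have seen that $h$ identifies only points in the interiors of the $Q_{ij}$.
So the four graphs are pairwise disjoint over $\partial Q$.

Let $T\colon Q\to Q$ be the rotation $T(x,y,t)=(\tau x,\tau y,t)$, and let $R$ be the reflection of
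$\R^{2n+1}$ in the last coordinate. Since $a_i\tau=a_i$ and $\xi\tau=-\xi$, we have
\[p_{ij}\,T=R\,p_{ij}\qquad\text{for all }i,j.\]
Hence the difference $\delta\colon\partial Q\to\R^{2n+1}\but\{0\}$ of any two of the four maps also
satisfies $\delta T=R\delta$.
But $T$ preserves the orientation and $R$ reverses it.
So $\deg\delta=-\deg\delta$, that is, $\deg\delta=0$.

By Lemma \ref{graphs} there are maps $p'_{ij}\colon Q\to V$ that agree with $p_{ij}$ on $\partial Q$ and
have pairwise disjoint graphs.
Redefine $h$ on each $Q_{ij}$ using the graph of $p'_{ij}$.
The new map is continuous, since the interior of $Q_{ij}$ is open in $P*P$.
It sends $\bigcup Q_{ij}$ injectively into $Q\x V$, and the rest of $P*P$ injectively into the complement
of $Q\x V$.
As $P*P$ is compact, this is an embedding. \qed

\begin{remark}
The two factors need not have the same dimension.
If $P_m$ and $P_n$ are the above polyhedra for $m,n\ge2$, the same proof, with $Q$ and $V$ of dimension
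$m+n+1$, embeds $P_m*P_n$ in $\R^{2(m+n+1)}$.
\end{remark}

\begin{remark}
If one does allow the Shapiro--Wu theorem (a complex of dimension $d\ge3$ with zero van Kampen obstruction
embeds in $\R^{2d}$; see \cite[Theorem 3.2]{M1}), the same cancellation gives Parsa's more general result:
if complexes $X^m$ and $Y^n$, $m,n\ge1$, have zero van Kampen obstructions mod~$2$, then $X*Y$ embeds in
$\R^{2(m+n+1)}$.

Indeed, finger moves yield a general position PL map $X\to\R^{2m}$ under which each pair $\sigma,\sigma'$
of disjoint $m$-simplexes has an even intersection number, say $2k$.
Choose a PL height function on $X$ with values $\frac12$ and $-\frac12$ at the two preimages of each double
point, so that for each such pair the signs of the crossings where $\sigma$ is above $\sigma'$ add up to $k$.
Then so do the signs of those where it is below.
Do the same for $Y$, and define $h$ on $X*Y$ as before.
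Let $\rho,\rho'$ be disjoint $n$-simplexes of $Y$ with intersection number $2l$.
Then $h(\sigma*\rho)$ meets $h(\sigma'*\rho')$ once for each pair of crossings in which one of
$\sigma,\rho$ is above and the other is below.
Up to a constant factor, the sign of this intersection is the product of the signs of the two crossings and
the sign of the $t$-derivative of the difference of heights.
The last sign is opposite for the two types of pairs, so the intersection number is $\pm(kl-kl)=0$.
Thus the van Kampen cocycle of $h$ is zero.
\end{remark}

\section{Proof of the stability theorem}

For a compact polyhedron $X$ let $\tilde X=\{(x,x')\in X\x X\mid x\ne x'\}$, with the involution exchanging
the coordinates. Spheres carry the antipodal involution.
We use three classical results.

\begin{enumerate}
\item (Weber \cite{We}) If $2m\ge3(\dim X+1)$ and there is an equivariant map $\tilde X\to S^{m-1}$,
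then $X$ embeds in $\R^m$.
\item (Conner--Floyd \cite[Theorem 2.5]{CF}) If $\dim X\le m-2$ and there is an equivariant map
$S^{j-1}*\tilde X\to S^{m+j-1}$, then there is an equivariant map $\tilde X\to S^{m-1}$.%
\footnote{Apply the equivariant suspension theorem $j$ times to the simplicial deleted product, which is an
equivariant deformation retract of $\tilde X$ of dimension at most $2m-4$.}
\item (Flores; see \cite{Gr}) For both polyhedra $Y$ in Theorem \ref{B}(b) there is an equivariant map
$S^{2k-1}\to\widetilde{CY}$.
\end{enumerate}

The next proposition is a version of \cite[Proposition 6.3]{M2}; only its proof is different.

\begin{proposition}\label{product}
Let $X$ and $W$ be compact polyhedra, where $X$ is acyclic, $\dim X\le m-2$ and $W$ is contractible.
Suppose that there are an equivariant map $S^{j-1}\to\tilde W$, $j\ge1$, and an embedding
$g\colon X\x W\to\R^{m+j}$. Then there is an equivariant map $\tilde X\to S^{m-1}$.
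\end{proposition}

\begin{proof}
The given equivariant map has the form $u\mapsto\big(a(u),a(-u)\big)$, and $a\colon S^{j-1}\to W$ extends
over the ball $D^j$. Normalizing the vector $g\big(x,a(u)\big)-g\big(x',a(-u)\big)$, we get a map
\[\phi\colon\tilde X\x D^j\,\cup\,X^2\x S^{j-1}\to S^{m+j-1},\]
equivariant with respect to $(x,x',u)\mapsto(x',x,-u)$.
We extend it from $X^2\x S^{j-1}$ equivariantly over $C(X^2)\x S^{j-1}$ by induction on the spheres
$S^0\subset\dots\subset S^{j-1}$.
At each step it suffices to extend over $C(X^2)\x e$ for one hemisphere $e$.
There is no obstruction, since $X^2$ is acyclic, so that the pair $\big(C(X^2),X^2\big)\x(e,\partial e)$
has no homology, and the target is simply connected.
Now $\phi$ is defined on $\tilde X\x D^j\cup C\tilde X\x S^{j-1}=S^{j-1}*\tilde X$, and (2) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
If $X$ embeds in $\R^m$, the other embeddings are obtained by taking joins and products, since
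$Y$ embeds in $S^{2k-1}$ and the triod embeds in $\R^2$.
For the converse, note that $n\le m-2$.

In case (c), apply Proposition \ref{product} with $W=I^k$, $j=k$ or with $W=(\text{triod})^k$, $j=2k$,
and then use (1).
The second choice is allowed by (3), because $(\text{triod})^k$ is the cone over the join of $k$
three-point sets.

In case (b) let $j=2k$.
In case (a) let $j=k$ and let $Y$ be the $(k-1)$-simplex, so that $X*Y=C^kX\subset\Sigma^kX$.
In both cases there is an equivariant map $S^{j-1}\to\widetilde{CY}$, and $CX\x CY\cong C(X*Y)$ embeds in
$\R^{m+1+j}$.
So Proposition \ref{product} gives an equivariant map $\psi\colon\widetilde{CX}\to S^m$.
We finish as in \cite{PS}.
Sliding the second point of a pair to the apex of the cone, we see that $\psi|_{\tilde X}$ is homotopic to
a map that factors through $X$.
Since $n<m$, it is null-homotopic.
A null-homotopy and its image under the involutions form an equivariant map $S^0*\tilde X\to S^m$, and it
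remains to apply (2) and (1).
\end{proof}

\end{document}
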